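# Singular values of Schrödinger semigroup differences: optimal decay and Halphen's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_n$ be the singular values of $e^{-H_1}-e^{-H_2}$, where $H_1,H_2$ are magnetic Schrödinger operators in $\mathbb R^d$ that differ by a compactly supported potential. Hundertmark, Killip, Nakamura, Stollmann and Veselić proved that $\mu_n\le C\exp(-cn^{1/d})$ and conjectured that the correct exponent is $2/d$. We show that the conjecture fails in every dimension, and that the optimal general bound is $C\exp(-cn^{1/d}(\log n)^{1-1/d})$.

For bounded perturbations of the Laplacian that have constant sign, we find the asymptotics of $\log\mu_n$. The leading coefficient is independent of the potential. It is given by Halphen's constant from the theory of rational approximation.

**AMS MSC 2020:** 35J10, 47B06, 47D08, 47B35, 41A20

**Keywords:** Schrödinger semigroup, singular values, Gram determinant, Hankel operator, rational approximation

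## 1 Introduction

Consider two Schrödinger operators
$$H_j=(-i\nabla-A)^2+V_j,\qquad j=1,2,$$
in $\mathbb R^d$, or in a domain with Dirichlet boundary conditions. Assume that $u=V_2-V_1$ has compact support, and set
$$D=e^{-H_1}-e^{-H_2}.$$
Trace class estimates for $D$ are a standard tool in scattering theory; see, e.g., [St, DSSC]. Bounds for the individual singular values $\mu_n(D)$ also control the spectral shift function and lead to Wegner estimates. We study the following question:

*How fast must the singular values of $D$ decay?*

Under very weak assumptions on $A$ and $V_j$, Hundertmark, Killip, Nakamura, Stollmann and Veselić [HKNSV, Theorem 1] proved that
$$\mu_n(D)\le C\exp(-cn^{1/d}).\tag{1.1}$$
Using the eigenvalue asymptotics near Landau levels from [RW], they showed that $1/d$ cannot be replaced by an exponent larger than $2/d$. They left the range $(1/d,2/d]$ open and conjectured, in Remark (iii) after that theorem, that
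$$\mu_n(D)\le C\exp(-cn^{2/d}).\tag{1.2}$$
To our knowledge, (1.1) has remained the best general estimate.

Our first main result, Theorem 3.1, improves (1.1) for $d\ge2$. Under the same assumptions,
$$\mu_n(D)\le C\exp\bigl(-c\,n^{1/d}(\log n)^{1-1/d}\bigr).\tag{1.3}$$
Our second main result, Theorem 4.1, shows that this rate is optimal and that (1.2) is false. Let $H_1=-\Delta$, and let $u\ne0$ be bounded, compactly supported and of constant sign. Then
$$\lim_{n\to\infty}\frac{\log(1/\mu_n(D))}{n^{1/d}(\log n)^{1-1/d}}=\Bigl(\frac{d!\,\beta}{2d^{\,d-1}}\Bigr)^{1/d},\qquad \beta=\log 9.28902549\ldots\tag{1.4}$$
Here $e^{-\beta}$ is Halphen's constant, the rate of best rational approximation of $e^{-x}$ on $[0,\infty)$. As in [RW], the size and shape of the perturbation do not affect the leading term.

The proof of (1.1) in [HKNSV] combines Weyl's law with the Feynman–Kac formula. To prove (1.3) we instead replace the semigroup by sums of resolvents, and follow the Gram determinant of a family of local solutions through many thin spherical shells. This use of Gram determinants comes from dimension bounds for harmonic functions of polynomial growth; see Li [Li] and also Colding and Minicozzi [CM]. Low-rank approximation by iterated Caccioppoli inequalities was developed in [BH, BL]. For equations in divergence form, the exponent $d-1$ that appears in Proposition 3.4 was recently obtained by Hauck, Ma and Peterseim [HMP].

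For (1.4) we reduce $D$ to a block Hankel form over a ring of truncated power series. Gaussian elimination in this ring separates the angular momenta, although $u$ need not be radial. What remains is a weighted direct sum of copies of one Hankel operator with Gaussian kernel. Its singular values follow from the theorem of Gonchar and Rakhmanov [GR]. The connection between that approximation problem and Hankel operators goes back to [TG, Ma].

We do not prove (1.4) for every perturbation of variable sign. In that case we obtain it for almost every member of a one-parameter family.

#### Structure of the paper

Section 2 collects notation and two facts about the exponential function. The upper bound (1.3) is proved in Section 3, and the asymptotic formula (1.4) in Section 4. Section 5 treats perturbations of variable sign.

## 2 Preliminaries

### 2.1 Counting singular values

For a bounded operator $T$ between Hilbert spaces and $L\in\mathbb R$, set
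$$N(L;T)=\min\{\operatorname{rank}F:\ \|T-F\|\le e^{-L}\}.$$
This is the dimension of the spectral subspace of $|T|$ for $(e^{-L},\infty)$. If $T$ is compact, it is the number of singular values $\mu_n(T)>e^{-L}$. Our comparison function is
$$\mathcal N(L)=\frac{L^d}{(\log L)^{d-1}}.$$
We write $B_r=\{|x|<r\}$, and $\chi_r$ for multiplication by the indicator function of $B_r$.

### 2.2 Schrödinger operators

**2.1 Definition.** Let $U\subseteq\mathbb R^d$ be open and connected. Let $A\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$ and $V\in L^1_{\rm loc}(\mathbb R^d;\mathbb R)$, and assume that
$$\int V_-|f|^2\le\tfrac12\|\nabla f\|^2+C_0\|f\|^2,\qquad f\in H^1(\mathbb R^d).$$
Put $\nabla_A=\nabla-iA$, and let $\mathfrak h$ be the closure of the form $\|\nabla_Af\|^2+\int V|f|^2$ on $C_c^\infty(U)$. We call the associated operator $H$ in $L^2(U)$ *admissible with constant $C_0$*.

This includes all potentials with $V_-$ in the Kato class, and hence the setting of [HKNSV], both in $\mathbb R^d$ and in cubes.

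Adding $C_0$ to $V$ multiplies $e^{-H}$ by a constant. After this shift the diamagnetic inequality gives
$$\mathfrak h[f]\ge\tfrac12\|\nabla_Af\|^2.\tag{2.1}$$
We call $H$ *normalised* if (2.1) holds.

Let $\mathcal Q$ be the form domain of $H$. Let $H^R$ be the Dirichlet restriction of $H$ to $U\cap B_R$, with form domain $\mathcal Q^R\subseteq\mathcal Q$. Functions, and bounded functions of $H^R$, are extended by zero.

The diamagnetic inequality also gives the following bound; see [HKNSV, §2.2].

**(W)** For every $E>0$, the Dirichlet operator $(-i\nabla-A)^2$ in a ball of radius $\rho$ has at most $C(\rho^2E)^{d/2}$ eigenvalues in $[0,E]$, where $C$ depends only on $d$.

If $H$ is normalised, the min-max principle gives the same bound for $H^\rho$, with a different $C$.

Spectral parameters will lie in the sector
$$\mathsf S=\{z\ne0:\ \operatorname{Re}z\ge-2|\operatorname{Im}z|\}.$$
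For $z\in\mathsf S$ and $x\ge0$ we have
$$|x+z|\ge\tfrac15(x+|z|).\tag{2.2}$$

### 2.3 A contour integral

Let $L\ge1$. Throughout the paper, the variables $s$ and $w$ are related by
$$s=\sqrt L\,\frac{1+w}{1-w}.$$
For $|w|\le\theta<1$ this gives
$$\frac{1-\theta}{1+\theta}\sqrt L\le\operatorname{Re}s\le|s|\le\frac{1+\theta}{1-\theta}\sqrt L.$$
We have
$$e^{-x}=\frac1{2\pi i}\int_{\operatorname{Re}s=\sqrt L}e^{s^2}\frac{2s}{s^2+x}\,ds,\qquad x>-L.\tag{2.3}$$
To see this, apply the residue theorem in the strip $|\operatorname{Re}s|<\sqrt L$ and use that the integrand is odd.

Let $\gamma$ be the segment from $(1-2i)\sqrt L$ to $(1+2i)\sqrt L$. On $\gamma$ we have $|w|\le2^{-1/2}$. Set
$$\mathcal J(\Psi)=\frac1{2\pi i}\int_\gamma e^{s^2}\Psi\,ds.$$
Since $|e^{s^2}|=e^{L-y^2}$ for $s=\sqrt L+iy$,
$$|\mathcal J(\Psi)|\le e^L\sup_\gamma|\Psi|,\qquad
\Bigl|\mathcal J(\Psi)-\frac1{2\pi i}\int_{\operatorname{Re}s=\sqrt L}e^{s^2}\Psi\,ds\Bigr|\le e^{-3L}\sup_{\operatorname{Re}s=\sqrt L}|\Psi|.\tag{2.4}$$

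The next lemma is a version of the well-known quadrature approximation of the exponential; cf. [TWS].

**2.2 Lemma.** *For large $L$ and $n=\lceil26L\rceil$ there are $z_j\in\mathsf S$ and $c_j\in\mathbb C$, with $|z_j|\ge L/49$ and $|c_j|\le e^{2L}$, such that*
$$\sup_{x\ge0}\Bigl|e^{-x}-\sum_{j=1}^n\frac{c_j}{x+z_j}\Bigr|\le Ce^{-3L}.$$

*Proof.* The function $\Psi_x=2s/(s^2+x)=(s+i\sqrt x)^{-1}+(s-i\sqrt x)^{-1}$ is bounded by $30$ for $|w|\le\frac78$. Interpolate it at the points $w_j=\frac34e^{2\pi ij/n}$ by a polynomial in $w$ of degree less than $n$.

The interpolant of $w^k$ is bounded by $(3/4)^k$ for $|w|\le\frac34$. By Cauchy's estimates, the interpolation error for $\Psi_x$ on $\gamma$ is therefore at most
$$60\sum_{k\ge n}(6/7)^k\le420e^{-4L}.$$
The Lagrange polynomials $p_j(w)=\frac1n\sum_{k=0}^{n-1}(w/w_j)^k$ are bounded by $1$ on $\gamma$.

Put $s_j=s(w_j)$, $z_j=s_j^2$ and $c_j=2s_j\mathcal J(p_j)$. Then $z_j\in\mathsf S$, because $|\arg s_j|\le\arctan\frac{24}7$. The remaining assertions follow from (2.3) and (2.4). ∎

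### 2.4 The Gaussian Hankel operator

Let $\rho_n$ be the infimum of $\sup_{x\ge0}|e^{-x}-r(x)|$ over all quotients $r$ of real polynomials of degree at most $n$.

**2.3 Theorem** (Gonchar and Rakhmanov [GR]). *We have $\lim_{n\to\infty}\rho_n^{1/n}=e^{-\beta}=1/9.28902549\ldots$*

Let $\mathsf G$ be the operator in $L^2(0,\infty)$ with kernel $p(x+y)$, where $p(x)=(4\pi)^{-1/2}e^{-x^2/4}$. Write $\hat f$ for the Laplace transform of $f$. Then, for every $c\ge0$,
$$\int_0^\infty(\mathsf Gf)\,g=\frac1{2\pi i}\int_{\operatorname{Re}s=c}e^{s^2}\hat f(s)\hat g(s)\,ds.\tag{2.5}$$

**2.4 Lemma.** *As $L\to\infty$, $N(L;\mathsf G)\sim L/\beta$.*

*Proof.* Write $\mu_j=\mu_j(\mathsf G)$. Let $r$ be a rational function as above that is bounded on $[0,\infty)$. Take $c=0$ in (2.5) and replace $e^{s^2}$ by $r(-s^2)$. By Cauchy's theorem, the resulting form vanishes whenever $\hat f$ vanishes at the poles of $r(-s^2)$ in the right half-plane. There are at most $n$ of these, counted with multiplicity. Plancherel's theorem thus gives $\mu_{n+1}\le\rho_n$.

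For the converse we use the Adamyan–Arov–Krein theorem [Pe, §4.1]. Since $\mathsf G$ is compact, there is a unique Hankel operator $\mathsf G_n$ of rank at most $n$ with $\|\mathsf G-\mathsf G_n\|=\mu_{n+1}$. By Kronecker's theorem it has a kernel $p_n(x+y)$, where $\hat p_n$ is rational of degree at most $n$, vanishes at infinity, and has its poles in $\operatorname{Re}s<0$. By uniqueness, $p_n$ is real.

For real $y$, the trace of $e^{-2iyx}(\mathsf G-\mathsf G_n)$ equals $\frac12(\hat p-\hat p_n)(iy)$. Moreover,
$$e^{-y^2}=\hat p(iy)+\hat p(-iy),$$
while $\hat p_n(iy)+\hat p_n(-iy)$ is a real rational function of $y^2$ of degree at most $n$. Hence
$$\rho_n\le4\|\mathsf G-\mathsf G_n\|_{\mathfrak S_1}\le12n\,\mu_{n+1}+4\sum_{j>2n}\mu_j.$$
By the first part and Theorem 2.3, the last sum is $o(\rho_n)$. Thus $\mu_n^{1/n}\to e^{-\beta}$. ∎

## 3 The universal upper bound

**3.1 Theorem.** *Let $H_1,H_2$ be admissible with constant $C_0$, with the same $U$ and $A$, and assume that $V_1=V_2$ outside $B_a$. Then $D=e^{-H_1}-e^{-H_2}$ is compact and*
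$$\mu_n(D)\le C\exp\bigl(-c\,n^{1/d}(\log n)^{1-1/d}\bigr),\qquad n\ge2.$$
*Here $c>0$ depends only on $d$, and $C$ depends only on $d$, $a$ and $C_0$.*

The proof has three stages. We first count local solutions of the stationary equation. We then estimate $D$ on a large ball, and finally on its complement. All operators in this section are assumed to be normalised.

### 3.1 Gram determinants of local solutions

Set
$$\mathcal S(z,R)=\{f\in\mathcal Q:\ \mathfrak h[f,g]+z\langle f,g\rangle=0\ \text{ for all }g\in\mathcal Q^R\}.$$
We need a Caccioppoli inequality that is uniform in $z$.

**3.2 Lemma.** *If $z\in\mathsf S$, $f\in\mathcal S(z,R)$ and $\eta\in C_c^\infty(B_R)$ is real, then $\|\nabla_A(\eta f)\|\le9\|f\nabla\eta\|$.*

*Proof.* Put $X=\nabla_A(\eta f)$ and $Y=f\nabla\eta$. The test function $\eta^2f$ gives
$$\mathfrak h[\eta f]-\|Y\|^2+2i\operatorname{Im}\langle X,Y\rangle+z\|\eta f\|^2=0.$$
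The imaginary part yields $|\operatorname{Im}z|\,\|\eta f\|^2\le2\|X\|\|Y\|$. The real part and (2.1) then yield $\frac12\|X\|^2\le\|Y\|^2+4\|X\|\|Y\|$, and the claim follows. ∎

For $f_1,\dots,f_k\in\mathcal S(z,R)$, consider the Gram matrix
$$\Omega(r)=\Bigl(\int_{B_r}f_i\overline{f_j}\Bigr)_{i,j=1}^k.$$

**3.3 Lemma.** *Let $d\ge2$, $z\in\mathsf S$, $0<\delta\le1$ and $(1+\delta)r\le R$. Then, with $C_1$ depending only on $d$,*
$$\det\Omega(r)\le e^{-2(k-C_1\delta^{1-d})}\det\Omega((1+\delta)r).$$

*Proof.* Let $B$ be a ball of radius $\rho$ with $2B\subseteq B_R$, and let $\varepsilon>0$. Choose $\eta\in C_c^\infty(2B)$ with $\eta=1$ on $B$ and $|\nabla\eta|\le2/\rho$.

For $f\in\mathcal S(z,R)$, require that $\eta f$ be orthogonal to the Dirichlet eigenfunctions of $(-i\nabla-A)^2$ in $2B$ with eigenvalues at most $(18/(\varepsilon\rho))^2$. By (W), these are at most $C\varepsilon^{-d}$ linear conditions. By Lemma 3.2 they imply
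$$\|f\|_{L^2(B)}\le\frac{\varepsilon\rho}{18}\|\nabla_A(\eta f)\|\le\varepsilon\|f\|_{L^2(2B)}.\tag{3.1}$$

Take a Whitney covering of $B_{(1+\delta)r}$ by balls whose doubles lie in $B_{(1+\delta)r}$ and have bounded overlap. Keep only the balls that meet $B_r$. The number of them at distance comparable to $2^j\delta r$ from the boundary is $O((2^j\delta)^{1-d})$. Summing over $j\ge0$, we find $O(\delta^{1-d})$ balls in total.

Add the squares of (3.1) over these balls, with $\varepsilon$ small depending only on $d$. Under at most $C_1\delta^{1-d}$ linear conditions we obtain
$$\|\chi_rf\|\le e^{-1}\|\chi_{(1+\delta)r}f\|.$$

If $\Omega((1+\delta)r)$ is singular, then so is $\Omega(r)$. Otherwise the eigenvalues of $\Omega((1+\delta)r)^{-1}\Omega(r)$ lie in $[0,1]$, and at most $C_1\delta^{1-d}$ of them exceed $e^{-2}$. ∎

**3.4 Proposition.** *Let $d\ge1$, $z\in\mathsf S$ and $0<r<R$. Let $X$ be a contraction in $L^2(U)$ with range in $\mathcal S(z,R)$. Then, with $C$ depending only on $d$,*
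$$N(L;\chi_rX)\le C\Bigl(1+\frac L{\log(R/r)}\Bigr)^{d-1},\qquad L\ge1.$$

*Proof.* If $d=1$, the elements of $\mathcal S(z,R)$ solve a second-order equation on the interval $U\cap B_R$. So $\chi_rX$ has rank at most two.

Let $d\ge2$, and let $k$ be an integer with $2C_1\le k\le N(L;\chi_rX)$. Choose orthonormal vectors $e_1,\dots,e_k$ in the spectral subspace of $|\chi_rX|$ for $(e^{-L},\infty)$, and put $f_i=Xe_i$. Then
$$\det\Omega(r)\ge e^{-2Lk},\qquad\det\Omega(R)\le1.$$
Set $\delta=(2C_1/k)^{1/(d-1)}$ and $p=\lfloor\delta^{-1}\log(R/r)\rfloor$. Since $(1+\delta)^pr\le R$, we can apply Lemma 3.3 to $p$ successive shells. This gives $e^{-2Lk}\le e^{-kp}$. Hence $\delta^{-1}\log(R/r)\le3L$, that is,
$$k\le2C_1\bigl(3L/\log(R/r)\bigr)^{d-1}.\qquad∎$$

### 3.2 The semigroup on a large ball

The following bound is smaller than $\mathcal N(L)$ by a factor $\log L$. This gain will be needed in Section 4.

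**3.5 Proposition.** *Let $0<\varepsilon\le\frac14$ and $R=L^{1/2-\varepsilon}$. There are $C$ and $L_0$, depending only on $d$ and $\varepsilon$, such that*
$$N(2L;\chi_Re^{-H})\le C\Bigl(\frac L{\log L}\Bigr)^d,\qquad L\ge L_0.$$

*Proof.* Put
$$R'=L^{1/2-\varepsilon/2},\qquad\Lambda=L^{1+\varepsilon/4},\qquad m=\Bigl\lceil\frac{20L}{\varepsilon\log L}\Bigr\rceil.$$
Then $m=o(L)$ and $L^{-\varepsilon m/4}\le e^{-5L}$. With $\lambda_j=\Lambda(1+\frac j{2m})$, define
$$\varphi(x)=\sum_{\substack{I\subseteq\{1,\dots,2m\}\\|I|\le m}}\ \prod_{j\in I}\frac x{x+\lambda_j}\prod_{j\notin I}\frac{\lambda_j}{x+\lambda_j}.$$
The same sum over all subsets $I$ equals $1$. Thus, for $x>0$,
$$0\le1-\varphi(x)\le4^m(x/\Lambda)^m,\qquad0\le\varphi(x)\le4^m(2\Lambda/x)^m.$$

For large $L$ we have $x^me^{-x}\le m^m\le L^m$. The first inequality therefore gives
$$\|(1-\varphi(H))e^{-H}\|\le e^{-4L}.\tag{3.2}$$
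The second gives $\varphi(x)\le e^{-4L}$ for $x\ge L^{1+\varepsilon/2}$. By (W),
$$N(4L;\varphi(H^{R'}))\le CL^{d(1-\varepsilon/4)}.\tag{3.3}$$

In the partial fraction expansion $\varphi(x)=\sum_{j=1}^{2m}b_j(x+\lambda_j)^{-1}$ we have, for large $L$,
$$|b_j|\le\frac{4^m(2\Lambda)^{2m}}{(\Lambda/2m)^{2m-1}(j-1)!\,(2m-j)!}\le\Lambda C^m\le e^L.$$
The operator $X_j=(H+\lambda_j)^{-1}-(H^{R'}+\lambda_j)^{-1}$ is a contraction with range in $\mathcal S(\lambda_j,R')$. By Proposition 3.4,
$$N(5L;\chi_RX_j)\le C(L/\log L)^{d-1}.\tag{3.4}$$

Now write
$$\chi_Re^{-H}=\chi_R(1-\varphi(H))e^{-H}+\chi_R\varphi(H^{R'})e^{-H}+\sum_{j=1}^{2m}b_j\chi_RX_je^{-H}.$$
By (3.2)–(3.4), this operator lies within distance $(2m+2)e^{-4L}$ of an operator of rank at most $C(L/\log L)^d$. ∎

### 3.3 The exterior of the ball

**3.6 Lemma.** *Let $H_1,H_2$ be as in Theorem 3.1. Let $R\ge a+3$, and let $z\in\mathsf S$ with $|z|\ge1$. If $f\in L^2(U)$ vanishes on $B_R$, then, with an absolute constant $C$,*
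$$\|(H_1+z)^{-1}f-(H_2+z)^{-1}f\|\le C\|\chi_{a+3}(H_1+z)^{-1}f\|.$$

*Proof.* Put $g=(H_1+z)^{-1}f$. Choose $\eta\in C_c^\infty(B_{a+2})$ with $0\le\eta\le1$, $|\nabla\eta|\le2$ and $\eta=1$ on $B_{a+1}$. Multiplication by $1-\eta$ maps each of the two form domains into their intersection. Hence
$$v=(1-\eta)g-(H_2+z)^{-1}f$$
belongs to the form domain of $H_2$. Testing the equation for $g$ with $(1-\eta)v$, we obtain
$$\mathfrak h_2[v]+z\|v\|^2=\langle\nabla_Ag,v\nabla\eta\rangle-\langle g\nabla\eta,\nabla_Av\rangle.$$

By (2.1) and (2.2), the left-hand side has modulus at least $\frac1{10}(\|\nabla_Av\|^2+\|v\|^2)$. By Lemma 3.2, the right-hand side has modulus at most $C\|\chi_{a+3}g\|(\|\nabla_Av\|+\|v\|)$. So $\|v\|\le C\|\chi_{a+3}g\|$. The vector to be estimated is $v+\eta g$. ∎

*Proof of Theorem 3.1.* Let $L$ be large, depending on $d$ and $a$, with $L^{1/8}\ge a+3$. Put $R=L^{1/4}$. By Proposition 3.5 and passage to adjoints, $D\chi_R$ lies within $2e^{-2L}$ of an operator of rank at most $C(L/\log L)^d$.

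By Lemma 2.2,
$$D(1-\chi_R)=\sum_jc_j\bigl((H_1+z_j)^{-1}-(H_2+z_j)^{-1}\bigr)(1-\chi_R)+O(e^{-3L}).$$
Each $X_j=(H_1+z_j)^{-1}(1-\chi_R)$ is a contraction with range in the space $\mathcal S(z_j,R)$ of $H_1$. Hence
$$N(5L;\chi_{a+3}X_j)\le C(L/\log L)^{d-1}.$$
By Lemma 3.6, each of the $\lceil26L\rceil$ summands lies within $Ce^{-3L}$ of an operator of at most this rank. Altogether,
$$N(L;D)\le C_2\,\mathcal N(L)$$
for large $L$, where $C_2$ depends only on $d$. In particular, $D$ is compact.

Take $L=c\,n^{1/d}(\log n)^{1-1/d}$. For large $n$ we have $\log L\ge\frac1{2d}\log n$, and so $N(L;D)\le C_2c^d(2d)^{d-1}n$. This is less than $n$ if $c$ is small, and then $\mu_n(D)\le e^{-L}$. The remaining values of $n$ and the normalisation affect only $C$. ∎

## 4 Asymptotics for perturbations of the Laplacian

**4.1 Theorem.** *Let $d\ge1$, and let $u\in L^\infty(\mathbb R^d)\setminus\{0\}$ have compact support. Assume that $u\ge0$ or $u\le0$. Set $H_1=-\Delta$, $H_2=-\Delta+u$ and $D=e^{-H_1}-e^{-H_2}$. Then*
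$$N(L;D)\sim\frac2{d!\,\beta}\cdot\frac{L^d}{(\log L)^{d-1}},\qquad L\to\infty.\tag{4.1}$$
*Equivalently, (1.4) holds.*

For $d=1$ this says that $\mu_n(D)^{1/n}\to e^{-\beta/2}=0.3281\ldots$

**4.2 Corollary.** *In every dimension the rate in Theorem 3.1 is optimal. No bound $\mu_n(D)\le C\exp(-cn^\alpha)$ with $\alpha>1/d$ holds for all admissible pairs. In particular, (1.2) is false, both in $\mathbb R^d$ and as an estimate for Dirichlet restrictions to cubes that is uniform in the side length.*

*Proof.* In $\mathbb R^d$ this follows from (1.4). As the cubes exhaust $\mathbb R^d$, the Dirichlet semigroups converge strongly. Singular values are lower semicontinuous under strong convergence, so a uniform bound for cubes would pass to $D$. ∎

The proof of Theorem 4.1 occupies the rest of this section. Fix $a\ge1$ with $\operatorname{supp}u\subset B_a$, and set
$$m=\lceil6L/\log L\rceil,\qquad q=\lceil12L\rceil.$$
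All objects below may depend on $L$, and asymptotic notation refers to $L\to\infty$. Constants may depend on $d$, $a$ and $u$. We use the *bilinear* pairing $(f,g)=\int fg$, its analogue for vectors, and the corresponding transpose $T^{\mathsf T}$.

### 4.1 Truncated power series

We first specify the errors that do not affect (4.1).

**4.3 Definition.**

(i) An operator is *negligible* if it is the sum of an operator of norm at most $e^{-2L+o(L)}$ and an operator of rank $o(\mathcal N(L))$.

(ii) An operator is *tame* if, for every $\varepsilon>0$, it is the sum of an operator of norm at most $e^{\varepsilon L}$ and an operator of rank $o(\mathcal N(L))$.

(iii) We write $S\preceq S'$ if
$$N(\tau L;S)\le N(\tau'L;S')+o(\mathcal N(L))\qquad\text{whenever }0<\tau<\tau'<2.$$
We write $S\simeq S'$ if $S\preceq S'$ and $S'\preceq S$.

Sums and products of a fixed number of tame operators are tame, and $\preceq$ is transitive. Directly from the definitions,
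$$X,Y\text{ tame and }S-XS'Y\text{ negligible}\quad\Longrightarrow\quad S\preceq S'.\tag{4.2}$$

Let $\mathcal P=\mathbb C[w]/(w^q)$. We identify this ring with the polynomials of degree less than $q$, and declare $1,w,\dots,w^{q-1}$ orthonormal. If $\Psi$ is holomorphic near $w=0$, then $[\Psi]$ denotes its Taylor polynomial of degree less than $q$.

A matrix $P$ over $\mathcal P$ defines a multiplication operator $\operatorname{Op}(P)$. If $P$ is square, we also define a block Hankel operator $\mathcal B_P$ by
$$(\mathcal B_PF,G)=\mathcal J\bigl([G^{\mathsf T}PF]\bigr),$$
where $F,G$ are vectors over $\mathcal P$. For a holomorphic matrix function $P$, both symbols refer to $[P]$. Note that
$$\mathcal B_{Q^{\mathsf T}PQ'}=\operatorname{Op}(Q)^{\mathsf T}\,\mathcal B_P\operatorname{Op}(Q').\tag{4.3}$$

Call a scalar, vector or matrix function $\Psi$ *moderate* if the following holds for every $\theta<1$: for large $L$ it is holomorphic near the disc $|w|\le\theta$, and its norm there is at most $e^{o(L)}$.

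**4.4 Lemma.** *If $\Psi$ is moderate, the sum of the norms of the coefficients of $[\Psi]$ is at most $e^{o(L)}$. In particular, $\|\operatorname{Op}(\Psi)\|\le e^{o(L)}$. If $\Psi$ is also scalar, then*
$$|\mathcal J(\Psi)-\mathcal J([\Psi])|\le e^{-3L+o(L)}.$$

*Proof.* For every $\theta<1$, the $k$th Taylor coefficient has norm at most $\theta^{-k}e^{o(L)}$. Since $q=O(L)$ and $\theta$ can be arbitrarily close to $1$, the first assertion follows. In the same way,
$$|\Psi-[\Psi]|\le2^{-q/2}e^{o(L)}\le e^{-4L+o(L)}\qquad\text{on }\gamma.$$
Now use (2.4). ∎

### 4.2 Reduction to a block Hankel operator

Put $\mathsf R_j(s)=(H_j+s^2)^{-1}$. For $x\ge0$ and $\operatorname{Re}s>0$ we have $|x+s^2|\ge|s|\operatorname{Re}s$. Hence $\|\mathsf R_j(s)\|\le2/(|s|\operatorname{Re}s)$ when $\operatorname{Re}s$ is large. For such $s$,
$$\mathsf R_1-\mathsf R_2=\mathsf R_1T\mathsf R_1,\qquad T(s)=u-u\mathsf R_2(s)u.$$
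The operator $T(s)$ is uniformly bounded, and $T=T^{\mathsf T}=\chi_aT\chi_a$. By (2.3) and (2.4),
$$(Df,g)=\mathcal J\bigl(2s\,(T\mathsf R_1f,\mathsf R_1g)\bigr)+O(e^{-3L})\|f\|\|g\|.\tag{4.4}$$

Let $(Y_\alpha)$ be a real orthonormal basis of spherical harmonics on $S^{d-1}$. Let $\ell_\alpha$ be the degree of $Y_\alpha$, and put $\nu_\alpha=\ell_\alpha+d/2-1$. We omit the index when it is clear. For $d=1$ there are two harmonics, of degrees $0$ and $1$. In all dimensions,
$$\#\{\alpha:\ell_\alpha\le t\}\sim\frac{2t^{d-1}}{(d-1)!},\qquad t\to\infty.\tag{4.5}$$
Set
$$\mathcal A=\{\alpha:\ell_\alpha\le m\},\qquad\sigma_\alpha=L^{-\ell_\alpha/2},\qquad\Sigma=\operatorname{diag}(\sigma_\alpha)_{\alpha\in\mathcal A}.$$
Then $\dim\mathcal P^{\mathcal A}=q|\mathcal A|=O(\mathcal N(L))$.

With the usual notation for Bessel functions, define for $x=r\omega\in B_a$
$$\phi_\alpha(s;x)=\Gamma(\nu+1)\Bigl(\frac2s\Bigr)^\nu r^{1-d/2}I_\nu(sr)Y_\alpha(\omega)
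=r^\ell Y_\alpha(\omega)\sum_{j\ge0}\frac{(sr/2)^{2j}}{j!\,(\nu+1)_j}.\tag{4.6}$$
These functions are mutually orthogonal in $L^2(B_a)$. Since $4^jj!\,(\nu+1)_j\ge(2j)!$,
$$\|\phi_\alpha(s)\|\le Ca^\ell e^{a|s|}.\tag{4.7}$$
Consequently, the symmetric matrix function
$$M=\bigl(2s\,(T(s)\phi_{\alpha'}(s),\phi_\alpha(s))\bigr)_{\alpha,\alpha'\in\mathcal A}$$
is moderate.

**4.5 Proposition.** *We have $D\simeq\mathcal B_{\Sigma M\Sigma}$.*

*Proof.* Let $\|f\|\le e^{o(L)}$. We say that a moderate vector function $F$ *represents* $f$ if
$$\Bigl\|\chi_a\mathsf R_1(s)f-\sum_{\alpha\in\mathcal A}\sigma_\alpha F_\alpha(s)\phi_\alpha(s)\Bigr\|\le e^{-3L+o(L)},\qquad s\in\gamma.\tag{4.8}$$
If $F$ and $G$ represent $f$ and $g$, then (4.4), (2.4) and Lemma 4.4 give
$$\bigl|(Df,g)-(\mathcal B_{\Sigma M\Sigma}[F],[G])\bigr|\le e^{-2L+o(L)}.\tag{4.9}$$
We construct $F$ from $f$, and then $f$ from $[F]$. Both constructions are linear, and all estimates are uniform on the respective unit balls.

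*Step 1: $D\preceq\mathcal B_{\Sigma M\Sigma}$.* Let $\varepsilon$ tend to zero sufficiently slowly in Proposition 3.5. This yields $R=L^{1/2-o(1)}$ such that $\chi_Re^{-H_1}$ and $\chi_Re^{-H_2}$ are negligible. So $D-(1-\chi_R)D(1-\chi_R)$ is negligible.

Let $f=\sum_\alpha f_\alpha(r)Y_\alpha(\omega)$ vanish on $B_R$, with $\|f\|\le1$. Separation of variables gives $\chi_a\mathsf R_1(s)f=\sum_\alpha\sigma_\alpha F_\alpha\phi_\alpha$, where the sum runs over all $\alpha$ and
$$\sigma_\alpha F_\alpha(s)=\frac{(s/2)^\nu}{\Gamma(\nu+1)}\int_R^\infty K_\nu(sr)f_\alpha(r)r^{d/2}\,dr.$$
For $x=\operatorname{Re}\zeta\ge1$ and all orders that occur here,
$$|K_\nu(\zeta)|\le\int_0^\infty e^{-x\cosh t}\cosh(\nu t)\,dt\le2\Gamma(\nu+1)(4/x)^\nu e^{-x/2}.$$
For $\nu\ge\frac12$ this follows from $\cosh t\ge\frac12+\frac14e^t$. For $\nu\in\{-\frac12,0\}$ it follows by comparison with $K_{1/2}(x)=\sqrt{\pi/(2x)}\,e^{-x}$. The Cauchy–Schwarz inequality now gives, for large $L$,
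$$|\sigma_\alpha F_\alpha|\le C_\theta(C_\theta/R)^{\ell_\alpha},\qquad|w|\le\theta.$$

Since $(C_\theta\sqrt L/R)^m=e^{o(L)}$, the vector $F=(F_\alpha)_{\alpha\in\mathcal A}$ is moderate. By (4.5) and (4.7), the terms with $\ell_\alpha>m$ contribute at most $R^{-m}e^{o(L)}=e^{-3L+o(L)}$ on $\gamma$. Thus $F$ represents $f$.

Let $X$ be the map $f\mapsto[F]$, composed with $1-\chi_R$. By Lemma 4.4, $\|X\|\le e^{o(L)}$. By (4.9), $D-X^{\mathsf T}\mathcal B_{\Sigma M\Sigma}X$ is negligible. Now apply (4.2).

*Step 2: $\mathcal B_{\Sigma M\Sigma}\preceq D$.* For $\alpha\in\mathcal A$ put
$$\psi_\alpha(s)=\frac{e^{-as}}{(1+s)^3}\cdot\frac{(s/2)^\nu}{\sigma_\alpha\Gamma(\nu+1)}.$$
On each disc $|w|\le\theta$ we have $\log|\psi_\alpha|=\log(L^\ell/\ell!)+O(m)$. Also
$$1\le L^\ell/\ell!\le(eL/m)^m=e^{o(L)}.$$
So $\psi_\alpha$ and $1/\psi_\alpha$ are moderate, uniformly in $\alpha$.

Given $P\in\mathcal P^{\mathcal A}$ with $\|P\|\le1$, define
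$$\Phi_\alpha(s)=e^{-as}(1+s)^{-3}\,[P_\alpha/\psi_\alpha](w).$$
This function is holomorphic near the closed right half-plane. By Lemma 4.4,
$$|\Phi_\alpha(s)|\le e^{o(L)}e^{-a\operatorname{Re}s}|1+s|^{-3},\qquad\operatorname{Re}s\ge0.$$
Let $f=\sum_{\alpha\in\mathcal A}f_\alpha(r)Y_\alpha(\omega)$, where
$$f_\alpha(r)=\frac{r^{1-d/2}}{\pi i}\int_{-i\infty}^{i\infty}I_\nu(\zeta r)\Phi_\alpha(\zeta)\,\zeta\,d\zeta.$$
Since $I_\nu(\pm iy)=e^{\pm i\pi\nu/2}J_\nu(y)$ for $y>0$, we can write
$$f_\alpha(r)=r^{1-d/2}\int_0^\infty J_\nu(yr)g_\alpha(y)\,y\,dy,\qquad|g_\alpha(y)|\le|\Phi_\alpha(iy)|+|\Phi_\alpha(-iy)|.$$
This Hankel transform is unitary from $L^2(y\,dy)$ onto $L^2(r^{d-1}dr)$. It identifies the $\alpha$-component of $-\Delta$ with multiplication by $y^2$. Hence $\|f\|\le e^{o(L)}$, and the $\alpha$-component of $\mathsf R_1(s)f$ is
$$\frac{r^{1-d/2}}{\pi i}\int_{-i\infty}^{i\infty}\frac{I_\nu(\zeta r)\Phi_\alpha(\zeta)\,\zeta}{s^2-\zeta^2}\,d\zeta.$$

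For $0<r\le a$, we have $I_\nu(\zeta r)\Phi_\alpha(\zeta)=O(|\zeta|^{-3})$ as $\zeta\to\infty$ in the right half-plane. Closing the contour to the right, we obtain the value $r^{1-d/2}I_\nu(sr)\Phi_\alpha(s)$. Therefore the left-hand side of (4.8) vanishes for
$$F_\alpha=\psi_\alpha\,[P_\alpha/\psi_\alpha].$$
This vector is moderate, and $[F]=P$.

The map $Y:P\mapsto f$ has norm at most $e^{o(L)}$. By (4.9), $\mathcal B_{\Sigma M\Sigma}-Y^{\mathsf T}DY$ is negligible. Apply (4.2) again. ∎

### 4.3 Separating the angular momenta

Let $M_0$ be the value of $M$ at $w=0$, that is, at $s=\sqrt L$. It is a real symmetric matrix. The next lemma is the only place where we use that $u$ is non-zero and of constant sign.

**4.6 Lemma.** *If $\pm u\ge0$, then $\pm M_0\ge e^{-Cm}I$ for large $L$.*

*Proof.* Let $(c_\alpha)_{\alpha\in\mathcal A}$ be a real unit vector, and put $\phi=\sum c_\alpha\phi_\alpha(\sqrt L)$. For large $L$ we have $\pm T(\sqrt L)\ge\frac12|u|$. Choose a set $E\subseteq B_a$ of positive measure on which $|u|$ is bounded away from zero. It suffices to prove that $\|\phi\|_{L^2(E)}\ge e^{-Cm}$.

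Truncate the series in (4.6) after $j=m$. This replaces $\phi$ by a polynomial $p$ of degree at most $3m$, with
$$\|\phi-p\|_{L^2(B_a)}\le Ca^m\sum_{j>m}\frac{(a^2L)^j}{(2j)!}\le e^{-6L+o(L)}.\tag{4.10}$$
The terms of the series are positive, and the first one is $1$. By orthogonality of the $Y_\alpha$,
$$\|p\|_{L^2(B_a)}^2\ge(2m+d)^{-1}.$$

We use the Remez inequality of Brudnyi and Ganzburg [BG]. For a real polynomial of degree at most $k$ and a set $E'\subseteq B_a$ of positive measure, it states that
$$\sup_{B_a}|p|\le\bigl(4d|B_a|/|E'|\bigr)^k\sup_{E'}|p|.$$
Let $E'$ be the subset of $E$ where $|p|^2\le2\|p\|^2_{L^2(E)}/|E|$. Then $|E'|\ge|E|/2$, and we obtain $\|p\|_{L^2(E)}\ge e^{-Cm}$. Since $m=o(L)$, the claim follows from (4.10). ∎

In particular, the principal submatrices $M'$ of $M$ satisfy
$$\log|\det M'_0|\ge-o(L)\,|\mathcal A|.\tag{4.11}$$
This bound at a single point is enough to control inverses over $\mathcal P$.

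**4.7 Lemma.** *If a principal submatrix $M'$ of $M$ satisfies (4.11), then $[M']$ is invertible over $\mathcal P$, and $\operatorname{Op}([M']^{-1})$ is tame.*

*Proof.* The matrix $[M']$ is invertible because its constant term is. In the monomial basis, $\operatorname{Op}(M')$ is block triangular with $q$ diagonal blocks equal to $M'_0$. Hence the product of its singular values is
$$|\det M'_0|^q\ge e^{-o(L)\mathcal N(L)}.$$
There are $O(\mathcal N(L))$ singular values, and each is at most $e^{o(L)}$ by Lemma 4.4. If $k$ of them are smaller than $e^{-\varepsilon L}$, it follows that $k\varepsilon L\le o(L)\mathcal N(L)$. So $k=o(\mathcal N(L))$. ∎

**4.8 Proposition.** *We have $\mathcal B_{\Sigma M\Sigma}\simeq\mathcal B_{\Sigma^2}$.*

*Proof.* Fix $b\in\mathbb N$, independent of $L$. Split $\mathcal A$ into the blocks
$$\mathcal A_i=\{\alpha:\ (i-1)m/b<\ell_\alpha\le im/b\},\qquad i=1,\dots,b,$$
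where degree zero is added to $\mathcal A_1$. Empty blocks are ignored. Let $\tilde\Sigma$ be the diagonal matrix equal to $\tilde\sigma_i=L^{-im/(2b)}$ on $\mathcal A_i$. For large $L$,
$$\tilde\Sigma\le\Sigma\le e^{4L/b}\tilde\Sigma.\tag{4.12}$$

We now compute over $\mathcal P$, and call a matrix tame if its multiplication operator is tame. Denote by $M_{<i}$ and $M_{\le i}$ the principal submatrices formed from the first $i-1$ and the first $i$ blocks. Denote by $M_{<i,i}$ the part of the $i$th block column above the diagonal.

Let $Q$ be the block upper triangular matrix with identity blocks on the diagonal whose $i$th block column above the diagonal is $-M_{<i}^{-1}M_{<i,i}$. Then $MQ$ is block lower triangular. Since $M$ is symmetric,
$$Z=Q^{\mathsf T}MQ$$
is block diagonal. Its $i$th block is a Schur complement, whose inverse is the last diagonal block of $M_{\le i}^{-1}$. By Lemmas 4.4 and 4.7, the matrices $Q$, $Z$ and $Z^{-1}$ are tame.

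Put $\tilde Q=\tilde\Sigma^{-1}Q\tilde\Sigma$. For $i\le j$, its $(i,j)$ block is that of $Q$ multiplied by $\tilde\sigma_j/\tilde\sigma_i\le1$. Thus $\tilde Q$ is tame, and so is
$$\tilde Q^{-1}=\sum_{k=0}^{b-1}(I-\tilde Q)^k.$$
Moreover,
$$\tilde Q^{\mathsf T}(\tilde\Sigma M\tilde\Sigma)\tilde Q=\tilde\Sigma Z\tilde\Sigma=\tilde\Sigma^2Z.$$
By (4.2) and (4.3), we obtain $\mathcal B_{\tilde\Sigma M\tilde\Sigma}\simeq\mathcal B_{\tilde\Sigma^2}$.

By (4.3) and (4.12), replacing $\tilde\Sigma$ by $\Sigma$ changes the singular values of either operator by a factor of at most $e^{8L/b}$. Given $0<\tau<\tau'<2$, choose $b$ with $\tau+16/b<\tau'$. Both inequalities required in Definition 4.3 (iii) follow. ∎

### 4.4 Counting the singular values

**4.9 Lemma.** *We have $\mathcal B_{\Sigma^2}\simeq\mathsf G\otimes\Sigma^2$.*

*Proof.* Let $f\in L^2(0,\infty)$ with $\|f\|\le1$. Then $|\hat f(s)|\le(2\operatorname{Re}s)^{-1/2}$, so $\hat f$ is moderate. Hence the map $X:f\mapsto[\hat f]$ has norm at most $e^{o(L)}$. By (2.5) with $c=\sqrt L$, (2.4) and Lemma 4.4,
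$$\|\mathsf G-X^{\mathsf T}\mathcal B_1X\|\le e^{-3L+o(L)}.$$

For $P\in\mathcal P$, let $YP$ be the function with Laplace transform $(1+s)^{-1}[(1+s)P](w)$. By the Paley–Wiener theorem and Lemma 4.4, $\|Y\|\le e^{o(L)}$. Since $XY=I$, we also have
$$\|\mathcal B_1-Y^{\mathsf T}\mathsf GY\|\le e^{-3L+o(L)}.$$
Take tensor products with $\Sigma^2$, which has norm $1$, and use (4.2). ∎

*Proof of Theorem 4.1.* Propositions 4.5 and 4.8 and Lemma 4.9 give $D\simeq\mathsf G\otimes\Sigma^2$. Let $0<\tau<2$. By Lemma 2.4, $N(x;\mathsf G)=x_+/\beta+o(L)$ uniformly for $x\le2L$. Together with (4.5), this yields
$$\begin{aligned}
N(\tau L;\mathsf G\otimes\Sigma^2)&=\sum_{\alpha\in\mathcal A}N(\tau L-\ell_\alpha\log L;\mathsf G)\\
&=\frac{\log L}\beta\int_0^{\tau L/\log L}\#\{\alpha:\ell_\alpha\le t\}\,dt+o(L)|\mathcal A|\\
&=\Bigl(\frac{2\tau^d}{d!\,\beta}+o(1)\Bigr)\mathcal N(L).
\end{aligned}$$
Letting $\tau$ tend to $1$ from either side proves (4.1). Finally, for every $c>0$,
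$$\mathcal N\bigl(c\,n^{1/d}(\log n)^{1-1/d}\bigr)\sim c^dd^{\,d-1}n.$$
By monotonicity, (4.1) is therefore equivalent to (1.4). ∎

## 5 Perturbations of variable sign

The sign assumption entered only through (4.11). That estimate can be transferred from one potential to others by subharmonicity in a parameter. Christiansen [Ch] used this device for scattering resonances.

**5.1 Theorem.** *Let $u$ be real, bounded and supported in $B_a$, and let $\mathbf 1_{B_a}$ be the indicator function of $B_a$. For almost every $t\in\mathbb R$, formulae (4.1) and (1.4) hold for $H_1=-\Delta$ and $H_2=-\Delta+u+t\mathbf 1_{B_a}$.*

*Proof.* We use the notation of Section 4, with $a+1$ in place of $a$. The proof of Proposition 4.8 needs (4.11) only for the submatrices $M_{\le i}$. These are indexed by the countably many pairs $(b,i)$. Fix such a pair, and fix $t_0>\|u\|_\infty+1$.

For large $L$, the matrix $M_0$ depends holomorphically on $t$ in the disc $|t|<4t_0$. By (4.7), its norm there is at most $e^{Cm}$. Hence the functions
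$$v_L(t)=\frac1{m|\mathcal A|}\log\bigl|\det(M_{\le i})_0\bigr|$$
are subharmonic and uniformly bounded above. By Lemma 4.6, $v_L(t_0)$ is uniformly bounded below. The Riesz representation and the local square integrability of the logarithm then give
$$\int_{-t_0}^{t_0}v_L(t)^2\,dt\le C.$$

Let $L_j=\exp(j^{3/4})$. The set of $t\in[-t_0,t_0]$ with $|v_{L_j}(t)|>(\log L_j)^{3/4}$ has measure at most $Cj^{-9/8}$. Since $m(\log L)^{3/4}=o(L)$, the Borel–Cantelli lemma shows that (4.11) holds for $M_{\le i}$ along $(L_j)$, for almost every $t\in[-t_0,t_0]$.

Take the union of the exceptional sets over all $(b,i)$ and all large integers $t_0$. For every remaining $t$, the arguments of Section 4 prove (4.1) along $(L_j)$. Since $L_{j+1}/L_j\to1$ and $N(\,\cdot\,;D)$ is monotone, (4.1) holds as $L\to\infty$. ∎
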